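# Equality of quenched and averaged large deviations for random walk in a random environment without ballisticity

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider nearest-neighbor random walk in an i.i.d. environment on $\mathbb Z^d$ whose transition probabilities are at least $\kappa$. Yilmaz conjectured that, in high dimension, the quenched and averaged rate functions $I_q$ and $I_a$ agree on a set with non-empty interior. This is known for ballistic walks and, away from the origin, for small disorder.

We prove the conjecture whenever $d\ge C_0(\log(1/\kappa))^7$, where $C_0$ is an absolute constant. No assumption is made on the drift, the symmetry or the size of the disorder. If the walk has zero velocity, then $I_q=I_a$ on a full neighborhood of the origin. For arbitrary $\kappa$, we show that the same conclusions follow from a polynomial bound on the averaged heat kernel.

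## Introduction

Let $U:=\{\pm e_1,\dots,\pm e_d\}$. An environment $\omega$ assigns to each $x\in\mathbb Z^d$ a probability vector $\omega_x=(\pi(x,x+z))_{z\in U}$. Its law $\mathbb P$ is assumed to satisfy:

- (A1) The vectors $\omega_x$ are i.i.d.
- (A2) There is a $\kappa>0$ such that $\mathbb P(\pi(0,z)\ge\kappa)=1$ for each $z\in U$.

Necessarily $\kappa\le 1/(2d)$. The Markov chain $(X_n)_{n\ge0}$ with these transition probabilities, started at $x$, has the "quenched" law $P_x^\omega$ and the "averaged" law $P_x:=\mathbb P\times P_x^\omega$. The corresponding expectations are $\mathbb E$, $E_x^\omega$ and $E_x$. The origin is written $o$ in subscripts, and $(T_y\omega)_x:=\omega_{x+y}$.

Varadhan [V] proves that $X_n/n$ satisfies a large deviation principle under $P_o^\omega$ for $\mathbb P$-a.e. $\omega$, and also under $P_o$. The rate functions $I_q$ and $I_a$ are deterministic and convex. They are therefore the convex conjugates of
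$$\Lambda_q(\theta):=\lim_{n\to\infty}\frac1n\log E_o^\omega\big[e^{\langle\theta,X_n\rangle}\big]\quad\text{and}\quad\Lambda_a(\theta):=\lim_{n\to\infty}\frac1n\log E_o\big[e^{\langle\theta,X_n\rangle}\big].$$
Jensen's inequality gives $\Lambda_q\le\Lambda_a$ and $I_a\le I_q$. Equality at a velocity means that atypical environments do not lower the exponential cost of traveling at that velocity.

## 1. Statement of results

### 1.1 Previous results

The following is posed in [Y1], where its analog for space-time environments is proved.

**Conjecture 1 (Yilmaz).** *In high dimension, the set $\{I_q=I_a\}$ has non-empty interior.*

Sznitman's condition (T) asks for an open set of unit vectors $\hat v$ such that the $P_o$-probability of leaving the slab $\{|\langle x,\hat v\rangle|\le L\}$ on its negative side decays exponentially in $L$. For $d\ge2$, it implies a law of large numbers with a nonzero velocity $\xi_o$ [S].

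**Theorem 2 (Yilmaz [Y2]).** *If $d\ge4$ and (T) holds, then $I_q=I_a$ on a non-empty open set whose closure contains $\xi_o$.*

Yilmaz and Zeitouni [YZ] give examples with $d=2,3$ where the rate functions differ arbitrarily close to $\xi_o$. Bazaes, Mukherjee, Ramírez and Saglietti [BMRS] drop (T) for $d\ge4$. They prove equality on a compact subset of the interior of the domain, provided that this set avoids the origin and the disorder is small enough.

Recent work of OpenAI [O] and of Ramírez, Rolla, Sabot and Weng [RRSW] shows that (T) is equivalent to directional transience. The latter authors also study the rate functions near the origin. They find conical singularities for large classes of ballistic walks, and differentiability when a centered nondegenerate central limit theorem holds.

These results leave Conjecture 1 open for walks that are not directionally transient, unless the disorder is small. Examples are the walks whose environment law is invariant under $x\mapsto-x$. For such walks, equality on a neighborhood of the origin is not covered by them even at small disorder.

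### 1.2 Our results

**Theorem 3.** *There is an absolute constant $C_0$ such that, if $d\ge C_0(\log(1/\kappa))^7$, then $I_q=I_a$ on a non-empty open set. If (T) fails, and in particular if the walk has zero velocity, then this set can be taken to contain the origin.*

**Remark.** The hypothesis allows $\kappa$ to be as small as $\exp(-cd^{1/7})$, whereas a typical transition probability is of order $1/d$. Thus the walk may be nearly deterministic given $\omega$, and two walks in the same environment may stay together for a long time.

Theorem 3 is the combination of Theorem 2 with the next two results.

**Theorem 4.** *There is an absolute constant $a$ with the following property. Suppose that*
$$\sup_xP_o(X_n=x)\le n^{-a}\quad\text{for all large }n,\tag{H}$$
*and that (T) fails. Then there is a $\delta>0$ such that the following hold.*

- (a) *$\Lambda_q(\theta)=\Lambda_a(\theta)>0$ whenever $0<|\theta|\le\delta$.*
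- (b) *For each such $\theta$, there is a $\mathbb P$-a.s. positive $\varphi^\theta\in L^2(\mathbb P)$ with*
$$\varphi^\theta(\omega)=\sum_{z\in U}\pi(0,z)\,e^{\langle\theta,z\rangle-\Lambda_a(\theta)}\,\varphi^\theta(T_z\omega).$$
- (c) *$I_q=I_a$ on a neighborhood of the origin.*

**Theorem 5.** *If $d\ge C_0(\log(1/\kappa))^7$, then (H) holds. In fact, the bound holds for every $n\ge\kappa^{-4}$.*

**Remark.** Part (b) provides, for static environments, the kind of Doob transform that is constructed in [Y1] for space-time environments.

**Remark.** Theorem 4 imposes no relation between $d$ and $\kappa$. For example, (H) is immediate if the transition probabilities in more than $2a$ coordinate directions are deterministic, as in the model of [BSZ]. We do not prove Conjecture 1 for every $\kappa$ in a fixed dimension, and we have not tried to make $a$ or $C_0$ small.

The proof of Theorem 2 perturbs the regeneration structure of the untilted walk. We have no such structure. Instead, we cut paths at first entrances to, and last exits from, sets that have already been visited. At scale $N$, each cut makes the pieces independent at a cost $N^C$, with $C$ independent of $d$. These costs are offset by a gain of the form $N^{-ca}$.

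Several ingredients come from earlier work. The second moment method for passage to a hyperplane follows [Y2], [F] and [Z]. Splitting off steps that ignore the environment is a device of Comets and Zeitouni [CZ]. The counting in Lemma 8 is in the spirit of Kesten's pattern theorem [K]. Cut times were brought to this model in [BSZ]. Elboim and Kozma [EK] use an induction on scales to control the self-intersections of once-reinforced walk in high dimension.

Sections 2 and 3 contain the tools. Theorem 5 is proved in Section 4, and Theorem 4 in Sections 5 and 6.

## 2. Two estimates on paths

### 2.1 Conventions

We write $|\cdot|$ for the $\ell^1$ norm and $p_t(x,y):=P_x^\omega(X_t=y)$. The symbol $X_{[s,t]}$ stands for a piece of the path and also for its set of sites. The quenched probability of a finite path $\gamma$ is $P^\omega(\gamma)$, and $P(\gamma):=\mathbb E[P^\omega(\gamma)]$. A second walk in the same environment is called $X'$, with joint laws $P_{x,x'}^\omega$ and $P_{x,x'}$.

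The letter $C$ denotes absolute constants which do not depend on $a$. The constant $a$ is chosen to exceed the finitely many absolute lower bounds that arise. Since (H) forces $d\ge a$, we assume $d\ge a$ throughout.

Two facts are used repeatedly.

- (F1) Paths that take their steps from disjoint sets of sites have independent quenched probabilities. In particular, conditioning on the environment in a set $S$ does not change the averaged law of a walk stopped on hitting $S$.
- (F2) $\sum_xP_x(X_t=y)=1$ for all $t$ and $y$, by translation invariance.

### 2.2 The environment at a later time

**Lemma 6.** *If $N\ge C$, $s\le N$ and $F\ge0$ is bounded and measurable, then*
$$E_o[F(T_{X_s}\omega)]\le N^3\,\mathbb E[F]+e^{-N/10}\|F\|_\infty.$$

*Proof.* The left side equals $\mathbb E[DF]$, where $D:=\sum_xp_s(x,0)$. Expand $D^k$ as a sum over $k$ paths ending at $0$. The last path hits the set $S$ consisting of $0$ and the other paths, and $|S|\le k(N+1)$. Stop it at that moment and sum over its starting point. By (F1) and (F2),
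$$\mathbb E[D^k]\le k(N+1)^2\,\mathbb E[D^{k-1}].$$
Hence $\mathbb E[\exp(D/(2(N+1)^2))]\le2$, which gives $\mathbb E[D,\,D>N^3]\le e^{-N/10}$. ∎

### 2.3 Paths without long loops

**Definition 7.** A path $\gamma$ is *$n$-clean* if $|\gamma_t-\gamma_s|>3$ whenever $t-s\ge n$. It is *$n$-straight* if $|\gamma_t-\gamma_s|\ge5(t-s)/n$ whenever $t-s\ge n$.

Straight paths are clean. Given $\theta\in[-1,1]^d$ and $\lambda\ge0$, the *weight* of a path $\gamma$ of length $t$ is $P(\gamma)e^{\langle\theta,\gamma_t-\gamma_0\rangle-\lambda t}$. Let $Z_\ell$ be the total weight of the paths from $0$ of length at most $\ell$.

**Lemma 8.** *Let $n\ge1/\kappa$, $\ell\ge n^{50}$ and $x\in\mathbb Z^d$.*

- (a) *$P_o(X_{[0,\ell]}\text{ is }n\text{-clean},\ X_\ell=x)\le\ell^{-d/8}$.*
- (b) *If $\ell\ge\ell_0(d)$, then for every Euclidean unit vector $\hat u$,*
$$P_o\big(X_{[0,\ell]}\text{ is }n\text{-clean},\ \max_{t\le\ell}|\langle\hat u,X_t\rangle|\le\ell^{1/5}\big)\le\exp(-\ell^{1/20}).$$
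- (c) *The $n$-straight paths of length $\ell$ from $0$ to $x$ have total weight at most $\ell^{-d/7}Z_\ell$.*

*Proof.* In (a) and (b), take $\theta=0$ and $\lambda=0$, so that $Z_\ell=\ell+1$.

*Step 1: Junctions.* Let $\eta:=\kappa/(1000n)$. Split every step from $y$ to $y+z$ into a *marked* step of probability $\eta$ and a *plain* step of probability $\pi(y,y+z)-\eta$. From now on, paths carry these labels.

Consider a run of three marked steps which is preceded and followed by $n$ plain steps. Call it a *junction* if the $n$ preceding and the $n$ following steps start from disjoint sets of sites, for every choice of the direction of the first marked step. Here, all the other increments are kept fixed. Changing this direction at a junction neither creates nor destroys junctions. Call two paths *equivalent* if they differ only in these directions.

*Step 2: Junctions are abundant.* Let $m:=\lceil\sqrt\ell\,\rceil$. We claim that the clean paths of length $\ell$ with fewer than $m$ junctions have weight at most $2e^{-m}Z_\ell$.

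Take $R:=\lfloor\ell/(6n)\rfloor$ consecutive time blocks of length $6n$. Given $\omega$ and the unlabeled path, the steps are marked independently, each with probability at most $\eta/\kappa$. So the paths with more than $R/2$ blocks containing a mark have weight at most $2^R(0.006)^{R/2}Z_\ell\le e^{-m}Z_\ell$. Let $\mathcal F$ be the set of the remaining clean paths with fewer than $m$ junctions.

Take $\gamma\in\mathcal F$ and the midpoint $u$ of an unmarked block. Let $v-1$ be the last time at which $\gamma$ is within distance $2$ of $\gamma_{[0,u]}$. Then $|\gamma_v-\gamma_s|=3$ for some $s\le u$, and $3\le v-s<n$ by cleanness. Replace $\gamma_{[s,v]}$ by three marked steps with the same endpoints. The sets $\gamma_{[0,s]}$ and $\gamma_{[v,\ell]}$ are at distance at least $3$, so this creates a junction. The other junctions are unaffected.

Perform this operation in $m$ unmarked blocks, which can be chosen in at least $(R/2m)^m$ ways. The resulting path has fewer than $2m$ junctions, so there are at most $4^m$ ways to tell which of them are new. For fixed $\omega$, the segments that a given junction may have replaced have total weight at most $n\eta^{-3}$ times the weight of its three steps. Therefore, the weight of $\mathcal F$ is at most
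$$\big(8mn\eta^{-3}/R\big)^mZ_\ell\le\big(Cn^8\ell^{-1/2}\big)^mZ_\ell\le e^{-m}Z_\ell.$$

*Step 3: Resampling.* Let $\tilde P$ be the law of the following walk with finite memory. If a plain step has been taken from the current site during the last $n$ steps, the walk reuses the transition vector employed then. Otherwise, it draws a new one.

We have $\tilde P(\gamma)=P(\gamma)$ if $\gamma$ never visits a site at two times that differ by $n$ or more. By the definition of a junction, $\tilde P$ is constant on equivalence classes. So, if weights are computed with $\tilde P$, the directions at the junctions are i.i.d. given the class, with law proportional to $e^{\langle\theta,z\rangle}$.

A sum of at least $m$ such steps has point probabilities at most
$$(Cd/m)^{d/2}+de^{-m/(16d)}\le m^{-d/3}.$$
To see this, note that every coordinate receives at least $m/(4d)$ of the steps outside an event of probability $de^{-m/(16d)}$, and that the coordinates are independent given these counts.

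Part (a) follows from this and Step 2, because $\tilde P$ is a probability measure.

For (b), divide the junctions into consecutive groups of size $\lceil C_d\ell^{2/5}\rceil$, with $C_d$ large. Given the class, the increments of $\langle\hat u,X\rangle$ across these groups are independent. By the Berry–Esseen theorem, each has absolute value at most $2\ell^{1/5}$ with probability at most $1/2$. The number of groups is of order at least $\ell^{1/10}$, and (b) follows.

For (c), note that junctions are more than $n$ steps apart. When $t-s\ge n$, passing to an equivalent path therefore changes $\gamma_t-\gamma_s$ by at most $4(t-s)/n$. Thus $\tilde P=P$ on every class that contains a straight path, and these classes have total weight at most $Z_\ell$. Finally, $m^{-d/3}+2e^{-m}\le\ell^{-d/7}$. ∎

## 3. Quenched consequences of an averaged bound

Write $H_b[n_0,N]$ for the statement that $\sup_xP_o(X_t=x)\le t^{-b}$ whenever $n_0\le t\le N$.

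**Definition 9.** Given $n_0\ge1$, an integer $N\ge2$ is *admissible* if
$$r:=\Big\lfloor\frac{\log N}{400\log(1/\kappa)}\Big\rfloor\quad\text{and}\quad Q:=\binom{r+d-1}{r}\quad\text{satisfy}\quad Q\ge(n_0\,d\log N)^{20}.$$
An event is *negligible* at scale $N$ if its probability is at most $C\exp(-d(\log N)^2)$.

For fixed $d,\kappa,n_0$, all large $N$ are admissible. If $N$ is admissible, then $r\ge1$ and $Q\le\kappa^{-r}\le N^{1/400}$. In particular, $n_0d\log N\le N^{1/8000}$.

### 3.1 Escape probabilities

**Lemma 10.** *Let $N$ be admissible, and assume $H_{10}[n_0,N]$. Outside a negligible set of environments,*
$$P^\omega_{x,x'}\big(X_{[0,N]}\cap X'_{[r,N]}=\emptyset\big)\ge N^{-1/100}\quad\text{whenever }|x|,|x'|\le N.\tag{3.1}$$
*Outside a $P_o$-negligible event, no site is visited more than $N^{1/40}$ times up to time $N$.*

*Proof.* Fix $x,x'$. The set $A:=\{y\in\mathbb Z_+^d:|y|=r\}$ has $Q$ elements. Put $A':=(x+A)\cup(x'+A)$ and
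$$\psi(S):=\sum_{w\in S}\sum_{y\in A'}\sum_{t\le N}P_y(X_t=w).$$
By (F2), $\sum_{y\in A'}P_y(X_t=w)\le1$. For $t\ge n_0$, the same sum is at most $2Qt^{-10}$. Hence, for every $w$,
$$\psi(\{w\})\le CQ^{1/10}\quad\text{and}\quad E_w[\psi(X_{[0,N]})]\le CQ^{1/5}.$$
The second bound is a sum over two times, in which the hypothesis is applied to the larger one.

We make $k:=\lfloor Q^{1/4}\rfloor$ trials in the same environment. We keep a forbidden set $S$, which is initially empty. A trial consists of the following.

1. Run a walk for $N$ steps from a uniform point $y\in x+A$. Abort it just before its range acquires a site that is in $S$, or that raises the $\psi$-value of the range above $Q^{1/2}$.
2. Add its range to $S$, together with a fixed shortest path $\sigma_y$ from $x$ to $y$.
3. Run a second walk from a uniform point $y'\in x'+A$ under the same rule, and add its range to $S$.

The trial succeeds if neither walk is aborted.

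Since $\psi(\sigma_y)\le Q^{1/2}$, we always have $\psi(S)\le3kQ^{1/2}$. By (F1), given everything before it, each walk is aborted with probability at most $3kQ^{-1/2}+CQ^{-3/10}\le1/4$. So the averaged probability that all trials fail is at most $2^{-k}$.

In a successful trial, the second walk avoids $\sigma_y$ and the first walk. Suppose that $\omega$ violates (3.1) for the pair $x,x'$. By (A2), each trial then succeeds with quenched probability at most $\kappa^{-2r}N^{-1/100}\le1/(2k)$. So all trials fail with quenched probability at least $1/2$. Such environments therefore have probability at most $2^{1-k}$. Since $k\ge(d\log N)^5/2$, a union bound over $x,x'$ proves the first assertion.

Taking $x=x'$ in (3.1) shows that more than $rj$ visits to $x$ have quenched probability at most $(1-N^{-1/100})^j$. Take $j=\lceil N^{1/50}\rceil$ and sum over $x$. ∎

### 3.2 Two walks separate

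**Lemma 11.** *If $N$ is admissible and $H_a[n_0,N]$ holds, then*
$$\mathbb E\Big[\sum_yp_N(0,y)^2\Big]=P_{o,o}(X_N=X'_N)\le N^{-a/4}.$$

*Proof.* Let $\rho:=\lceil\sqrt N\,\rceil$ and $s_0:=0$. Let $s_{j+1}$ be the first $s\in[s_j,N]$ with $X_s\in X'_{[j\rho+r,(j+1)\rho]}$, if there is one. Apply the Markov property to $X$ at time $s_j$ and to $X'$ at time $j\rho$. When (3.1) holds, $s_{j+1}$ exists with conditional probability at most $1-N^{-1/100}$. Outside a negligible event, there is thus a $j\le N^{1/3}$ such that $s_j$ exists and $s_{j+1}$ does not.

The walk $X'$ then visits $S:=X_{[s_j,N]}$ by time $j\rho$, and avoids it during $[j\rho+r,(j+1)\rho]$. On the event $\{X_N=X'_N\}$, it is back in $S$ at time $N$. So, for some $s\le N$, the walk $X'$ makes an excursion from $X_{[s,N]}$ that lasts more than $\rho/2+1$ steps and ends by time $N$.

For $m\le N$, define
$$F_m(\omega):=E_o^\omega\Big[\sum_{y\in X_{[0,m]}+U}P_y^\omega\big(\text{the hitting time of }X_{[0,m]}\text{ lies in }[\rho/2,N]\big)\Big].$$
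Here, the inner probability refers to an independent walk. We have $F_m\le N^2$, and (F1) gives $\mathbb E[F_m]\le N^4(\rho/2)^{-a}$. Sum over $s$ and over the starting time of the excursion. By Lemma 6, the probability of such an excursion is at most
$$N\sum_{s\le N}E_o[F_{N-s}(T_{X_s}\omega)]\le N^{10-a/3}.\qquad∎$$

### 3.3 Unlikely patterns occur rarely along the path

**Lemma 12.** *Let $N$ be admissible, assume $H_{10}[n_0,N]$, and let $n\le N^{1/99}$. Let $\mathcal W$ be a translation invariant family of pairs of $n$-step paths with a common starting point, such that*
$$P_{o,o}\big((X_{[0,n]},X'_{[0,n]})\in\mathcal W\big)\le N^{-20}.$$
*For $t\le N-n$, let $\mathcal G_t$ be a set of paths determined by $X_{[0,t]}$. Suppose that it is a union of at most $N^2$ sets $\mathcal G$ with $\mathcal G\times\mathcal G\subset\mathcal W$. Then, outside a negligible event, $X_{[t,t+n]}\in\mathcal G_t$ for at most $N^{1/10}$ values of $t$.*

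*Proof.* We build increasing random sets $S_t$, starting from the empty set. At time $t$, consider the pairs in $\mathcal W$ that start at $X_t$ and avoid the current set. If their total quenched probability exceeds $N^{-10}$, draw one of them proportionally to its quenched probability and add its sites. Let $S_t$ be the set after this update. The pairs in $\mathcal W$ that start at $X_t$ and avoid $S_t$ now have quenched probability at most $N^{-10}$.

Let $k:=\lceil N^{1/100}\rceil$. The drawn pairs are disjoint, and each meets $X_{[0,N]}$. The probability of drawing a given pair is at most $N^{10}$ times its quenched probability.

Order the first $k$ pairs by the times at which $X$ first hits them. The last one is disjoint from the others and from the path before its hitting time, so (F1) applies to it. Summing over this pair and its hitting time gives a factor of at most $2(n+1)(N+1)N^{-20}$. Iterating, the probability of $k$ or more draws is at most
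$$k!\,\big(2(n+1)(N+1)N^{-10}\big)^k\le N^{-k}.$$
Outside a negligible event, we thus have $|S_N|\le2(n+1)k$. By Lemma 10, at most $2(n+1)^2kN^{1/40}$ of the segments $X_{[t,t+n]}$ meet $S_N$.

Given $\omega$ and the history up to time $t$, the segment $X_{[t,t+n]}$ lies in $\mathcal G_t$ and avoids $S_t$ with probability at most $N^2\cdot N^{-5}$. So this happens $k$ times within some residue class of $t$ modulo $n$ with probability at most $nN^{-2k}$. It remains to note that $2(n+1)^2kN^{1/40}+nk\le N^{1/10}$. ∎

## 4. The averaged heat kernel in high dimension

In this section, $L:=\log(1/\kappa)$ and $d\ge C_0L^7$. The constant $C_0$ is large in terms of $a$. In particular, $d\ge20a$.

### 4.1 An initial range of times

For a non-empty set $J$ of coordinates, call a step in one of them a *$J$-step*. Let $\sigma_J$ be the time of the first $J$-step, and $\bar X$ the projection of $X$ on $\mathbb Z^J$. The preimages of points of $\mathbb Z^J$ are called *fibers*. By (F1), the step by which the walk leaves a newly discovered fiber is independent of the history up to the discovery. It has the law of the first $J$-step.

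**Lemma 13.** *There is a $J$ such that the first $J$-step is in any given coordinate with $P_o$-probability at most $\epsilon:=2L/(d-1)$.*

*Proof.* Suppose that $|J|\ge2$ and that coordinate $i$ has probability greater than $\epsilon$. After such a step, the walk is in a new fiber and waits for an independent copy of $\sigma_J$ before its next $J$-step. Hence $E_o[\sigma_{J\setminus\{i\}}]\ge(1+\epsilon)E_o[\sigma_J]$.

If the lemma were false, we could remove $d-1$ coordinates in this way. This is impossible, since $1\le E_o[\sigma_J]\le1/\kappa<(1+\epsilon)^{d-1}$. ∎

Fix this $J$. Let $m$ be the largest even integer with $m^3\epsilon\le1/100$, and put $k:=4m^2$. Let $R_t$ be the number of fibers visited by time $t$. The first use of a coordinate of $J$ discovers a fiber, so fewer than $R_t$ of these coordinates have been used by time $t$.

**Lemma 14.** *For every $x\in\mathbb Z^J$,*
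$$P_o\big(\bar X_t=x\text{ and }k/2\le R_t\le k\text{ for some }t\big)\le e^{-m}.$$

*Proof.* After its first step in a coordinate of $J$, the walk is in a hyperplane that it has never visited. Up to and including the next step in that coordinate, its increments therefore agree with those of an averaged walk that is independent of the past. We refer to the latter as the *new walk*.

Call $j$ consecutive $J$-steps a *run* if they use $j$ distinct coordinates that have not been used before. Condition on a history that ends with the discovery of a fiber. Consider the event that the next $j$ $J$-steps form a run, and that each of their coordinates is used again before more than $k$ further fibers have been discovered. Let $f_j$ be the supremum of its conditional probability over all such histories, including the empty one. Put $f_0:=1$.

Suppose that the $i$-th coordinate of the run is the last to be used again. The new walk after the $i$-th step then realizes the event that defines $f_{j-i}$. It also uses each of the first $i$ coordinates of the run. In the relevant period it uses at most $2k$ coordinates, and it is independent of the first $i$ steps. So
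$$f_j\le\sum_{i=1}^j(2k\epsilon)^if_{j-i},\quad\text{whence}\quad f_j\le(4k\epsilon)^j.$$

Now divide the first $m^2$ discovered fibers into $m$ consecutive groups of size $m$. Each first exit from one of these fibers uses an old coordinate with conditional probability at most $k\epsilon$. So, outside an event of probability $(mk\epsilon)^m$, the first exits of some group form a run of length $m$. Fix this group, and let $t$ be as in the statement. There are two cases.

- All of the last $m/2$ coordinates of the run are used again by time $t$. This has probability at most $f_{m/2}$.
- For some $i>m/2$, the $i$-th coordinate is not used again by time $t$. Then $x$ is the sum of the starting point of the run, its first $i$ steps, and one of the first $k$ points visited by the projection of the new walk. The $i$ steps have a prescribed sum with probability at most $i!\,\epsilon^i\le(m\epsilon)^{m/2}$.

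The total is at most
$$(mk\epsilon)^m+m(4k\epsilon)^{m/2}+m^2k(m\epsilon)^{m/2}\le e^{-m}.\qquad∎$$

**Lemma 15.** *$H_a[\kappa^{-4},\,e^{m/(a+11)}]$ holds.*

*Proof.* Let $t\ge\kappa^{-4}$. Since $|J|\ge1/\epsilon>k$, some coordinate of $J$ is unused as long as fewer than $k$ fibers have been visited. Each step then discovers a fiber with probability at least $\kappa$. As $k\le d\le t^{1/4}$, we get $P_o(R_t<k)\le ke^{-\sqrt t/2}$.

Call $[s,s']$ a *big loop* if $\bar X_s=\bar X_{s'}$ and $\bar X_{[s,s']}$ has at least $k/2$ points. For $t'\le t$, let $B(t',x)$ be the event that $\bar X_{t'}=x$, that $R_{t'}\ge k/2$, and that no big loop ends before time $t'$. We claim that
$$P_o(B(t',x))\le t^4e^{-m}.\tag{4.1}$$

The part of this event where $R_{t'}\le k$ is covered by Lemma 14. On the rest, let $\alpha:=X_{[0,\sigma]}$, where $\sigma<t'$ is the time at which the $k$-th fiber is discovered. Let $u$ be the last time before $t'$ with $X_u\in\alpha$, say $X_u=X_s$ with $s\le\sigma$. Since $[s,u]$ is not a big loop, $k/2\le R_s\le k$.

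The path $\beta:=X_{[u+1,t']}$ takes no step from $\alpha$. Bound the quenched probability of the piece between $\alpha$ and $\beta$ by one, and apply (F1). The increments of $\beta$ and the step $X_{u+1}-X_u$ determine the fiber of $X_s$. By Lemma 14, $\alpha$ visits that fiber at a time with $k/2\le R_s\le k$ with probability at most $e^{-m}$. There are at most $t^3$ choices for $s$, the length of $\beta$ and the step. This proves (4.1).

If $[0,t]$ contains a big loop, take one, say $[s,s']$, with $s'$ minimal. The path shifted by $s$ realizes $B(s'-s,0)$. By Lemma 6 and (4.1), this has probability at most $t^2(t^7e^{-m}+e^{-t/10})$. Altogether,
$$\sup_xP_o(X_t=x)\le t^{10}e^{-m}+\exp(-t^{1/3}),$$
which is at most $t^{-a}$ in the stated range. ∎

### 4.2 Induction on scales

*Proof of Theorem 5.* Let $n_0:=\kappa^{-4}$. We first check that every $N\ge N_*:=\exp(CL^2)$ is admissible, for a suitable $C$. For such $N$, both $r$ and $d$ exceed any prescribed absolute multiple of $L$. Hence
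$$Q\ge2^{\min(r,d-1)}\ge\kappa^{-280}\quad\text{and}\quad Q\ge(r/80)^{80}\ge r^{40}.$$
On the other hand, $n_0d\log N\le\kappa^{-7}r$. So $N$ is admissible.

Since $m\ge(d/L)^{1/3}/C$, Lemma 15 gives $H_a[n_0,N_*^{100}]$ when $C_0$ is large.

Let $N>N_*^{100}$, and assume $H_a[n_0,N-1]$. Then $H_{10}[n_0,N]$ holds, since $\sup_xP_o(X_N=x)\le2d(N-1)^{-a}$. Put $n:=\lceil N^{1/100}\rceil$, which is admissible. Let $\mathcal W$ consist of the pairs of $n$-step paths with a common starting point and a common endpoint. By Lemma 11 at scale $n$, this family satisfies the hypothesis of Lemma 12.

Let $\mathcal G_t$ be the set of $n$-step paths from $X_t$ that end within distance $3$ of $X_{[0,t]}$. There are at most $N^2$ possible endpoints, so Lemma 12 applies. Outside a negligible event, at most $N^{1/10}$ times $t\le N$ have $X_t$ within distance $3$ of $X_{[0,t-n]}$.

Call $s\le N$ *tangled* if $|X_s-X_t|\le3$ for some $t\le N$ with $|t-s|\ge n$. By Lemma 10, outside a negligible event the number of tangled times is at most
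$$N^{1/10}(2d+1)^3N^{1/40}\le N^{1/5}.$$
There is then an interval $[u,v]$ of length $\lceil N^{3/4}\rceil$ without tangled times.

Put $\alpha:=X_{[0,u]}$ and $\alpha':=X_{[v,N]}$. Let $\beta$ be the part of $X_{[u,v]}$ strictly between its last visit to $\alpha$ and its first visit to $\alpha'$. This path is $n$-clean, has length at least $N^{3/4}/2$, and is disjoint from $\alpha$ and $\alpha'$. It starts next to $\alpha$ and ends next to $\alpha'$.

Fix $u$ and the two times that delimit $\beta$, which can be done in at most $N^3$ ways. Bound the quenched probabilities of the two connecting pieces by one. Given $\alpha$ and $\alpha'$, there are at most $N^3$ choices for the endpoints of $\beta$. For each choice, (F1) and Lemma 8(a) bound the sum over $\beta$ by $N^{-d/12}$. On the event $\{X_N=x\}$, the remaining sum is
$$\mathbb E\Big[\sum_\alpha P^\omega(\alpha)\sum_{\alpha'\text{ ending at }x}P^\omega(\alpha')\Big]=\sum_yP_y(X_{N-v}=x)=1.$$
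Therefore,
$$P_o(X_N=x)\le N^{6-d/12}+Ce^{-d(\log N)^2}\le N^{-a}.\qquad∎$$

## 5. Logarithmic moment generating functions

In the rest of the paper, we assume (H). Take $\theta\neq0$ and put
$$N:=\lfloor1/|\theta|_\infty\rfloor,\qquad\lambda:=\max\{\Lambda_a(\theta),N^{-15}\}\le1.$$
We suppose that $N$ exceeds a threshold that depends only on $\mathbb P$.

Call $\langle\theta,x\rangle$ the *height* of $x$. A step changes the height by at most $1/N$. Let $\tau_h$ be the first time at which the height is at least $h$.

Give each walk an independent lifetime $\zeta$ with $P(\zeta>t)=e^{-\lambda t}$ for $t=0,1,\dots$. Its mean is $\Gamma:=(1-e^{-\lambda})^{-1}\le2N^{15}$. Define
$$u_h(x):=P_x^\omega(\tau_h<\zeta),\qquad\bar u(h):=\mathbb E[u_h(0)],\qquad G(x,y):=\sum_te^{-\lambda t}p_t(x,y).$$
In every environment,
$$G(x,y)\le\Gamma e^{-\lambda|x-y|},\qquad\text{and}\qquad\Gamma\sum_xe^{-\lambda|x|}\le N^{Cd}.\tag{5.1}$$

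### 5.1 First moment estimates

**Lemma 16.** *There is an absolute constant $K$ such that the following hold.*

- (a) *$e^h\bar u(h)\le\min\{N^{Cd},\,N^C(1+h)\}$ for $h\ge0$.*
- (b) *If $\lambda=\Lambda_a(\theta)$, then $\inf_{h\ge0}e^h\bar u(h)>0$.*
- (c) *$e^hP_o(\tau_h<\zeta,\ X_{\tau_h}=x)\le h^{-d/10}$ for all $x$ and all $h\ge N^K$.*

*Proof.* (a) For $0<s<1$, convexity gives $\Lambda_a(s\theta)\le s\lambda<\lambda$. Hence
$$\bar u(h)\le e^{-sh}\sum_te^{-\lambda t}E_o[e^{s\langle\theta,X_t\rangle}]=O(e^{-sh}).$$
Call a path from $0$ a *bridge* if it keeps a nonnegative height and ends at time $\tau_h$. Let $B(h)$ be the $P_o$-probability that the walk traces a bridge before $\zeta$. By (F1), $B(h+h')\ge B(h)B(h')$. Since $B\le\bar u$, it follows that $B(h)\le e^{-h}$.

Cut a path that reaches height $h$ at a point of minimal height. What follows begins with a translate of a bridge. By translation invariance,
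$$\bar u(h)\le\sum_{\text{bridges }\beta}e^{-\lambda t(\beta)}\,\mathbb E\Big[P^\omega(\beta)\sum_xG(x,0)\Big],$$
where $t(\beta)$ is the length of $\beta$. The first bound now follows from (5.1).

For the second, note that a walk which reaches $0$ must first hit $\beta$. Given the environment on $\beta$, (F1) and (F2) bound the conditional expectation of $\sum_xG(x,0)$ by $\Gamma^2(t(\beta)+1)$. Use this for $t(\beta)\le(h+N)/\lambda$. The longer bridges contribute at most $N^{Cd}e^{-h-N}$ by (5.1).

(b) Let $h,h'\ge1$. Cut a path that reaches height $h+h'$ at time $\tau_h$, and again just after its last visit below height $h$. The first and last pieces take their steps from disjoint half-spaces, and (5.1) controls the middle piece. So
$$\bar u(h+h')\le N^{Cd}\,\bar u(h)\,\bar u(h'-1).$$
If $\inf_he^h\bar u(h)=0$, then iterating this inequality gives $\bar u(h)=O(e^{-s'h})$ for some $s'>1$. For $1<s<s'$, we obtain
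$$\sum_te^{-\lambda t}E_o[e^{s\langle\theta,X_t\rangle}]\le\Gamma\Big(1+\sum_{j\ge0}e^{s(j+1)}\bar u(j)\Big)<\infty.$$
Thus $\Lambda_a(s\theta)\le\lambda$. This contradicts $\Lambda_a(s\theta)\ge s\Lambda_a(\theta)=s\lambda$.

(c) Use the weights of Section 2.3. By part (a), $Z_\ell\le N^{Cd}\ell^2$. Let $\ell\ge N^K$ and $n:=\lceil\ell^{1/100}\rceil$. For $K$ large, $\lambda n\ge\sqrt n$.

A path of length $\ell$ which is not $n$-straight has a segment of some length $t\ge n$ whose endpoints are at distance less than $5t/n$. Replace this segment by a fixed shortest path. Apart from the common tilt, all such segments with given length and endpoints have total quenched weight at most $e^{-\lambda t}$. The shortest path has quenched weight at least $(\kappa e^{-\lambda})^{5t/n}\ge e^{-\lambda t/2}$. So the paths that are not straight have weight at most $\ell^3e^{-\lambda n/2}Z_\ell$.

Combining this with Lemma 8(c), we get
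$$e^{\langle\theta,x\rangle}P_o(X_\ell=x,\ \ell<\zeta)\le2N^{Cd}\ell^{2-d/7}\le\ell^{-d/8}$$
when $K$ is large. Since $\tau_h\ge h$, summing over $\ell\ge h$ proves (c). ∎

### 5.2 An $L^2$ estimate

**Lemma 17.** $\sup_{h\ge0}e^{2h}\,\mathbb E[u_h(0)^2]<\infty$.

*Proof.* Let $V(h)$ be the supremum of $e^{2h}\mathbb E[u_g(x)u_g(x')]$ over $g\in\mathbb R$ and over all $x,x'$ of height at most $g-h$. Put $V^*(h):=\sup_{0\le h'\le h}V(h')$, which is at most $e^{2h}$. It suffices to prove that
$$V(h)\le N^{Cd}+\tfrac12V^*(h)\quad\text{for }h\ge4.\tag{5.2}$$
Fix $g,x,x'$, and measure heights from $g-h$. Thus $x$ and $x'$ have height at most $0$, and the target height is $h$.

*Step 1: Restarting.* Let $S$ be a finite set whose points and their neighbors have height at most $H$, where $0\le H<h$. Let $y,y'\in S$. Decompose each walk at its last visit to $S$ before $\tau_h$, and use $G\le\Gamma$. The remaining pieces avoid $S$. Therefore,
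$$\mathbb E\big[u_h(y)u_h(y')\,\big|\,(\omega_w)_{w\in S}\big]\le(\Gamma|S|)^2e^{-2(h-H)}V^*(h).\tag{5.3}$$

*Step 2: Spreading out the second walk.* The height stays at most $1$ during the first $N$ steps. With $\eta:=N^{-a/8}$,
$$u_h(x')\le\sum_yp_N(x',y)u_h(y)\le\eta^{-1}\sum_yp_N(x',y)^2u_h(y)+\eta\sum_{|y-x'|\le N}u_h(y).$$
Multiply by $u_h(x)$ and take expectations. In the first term, expand the square as a sum over two paths from $x'$ to $y$. Apply (5.3), with $S$ consisting of $x$ and these two paths, and then Lemma 11. This gives
$$e^{2h}\mathbb E[u_h(x)u_h(x')]\le N^{C-a/8}V^*(h)+\eta\,e^{2h}\sum_{|y-x'|\le N}\mathbb E[u_h(x)u_h(y)].\tag{5.4}$$

*Step 3: The first contact.* Run the walks from $x$ and $y$ in rounds $H=2,3,\dots,\lfloor h\rfloor-2$. In round $H$, the first walk runs until its time $\tau_H$, and then the second does the same. Stop if a walk dies. Stop also at the first *contact*, that is, when one walk is at a site already visited by the other.

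Up to this moment, the walks have the law of two independent averaged walks, by (F1). Write $E^\otimes$ for the expectation under that law, and $\zeta,\zeta'$ for the lifetimes.

By Lemma 16(a), the probability of completing all rounds without contact is at most $N^{Cd}e^{-2h}$. After a contact in round $H$, apply (5.3) with $S$ the set of visited sites and with $H+1$ in place of $H$. Since $|S|\le\zeta+\zeta'$,
$$e^{2h}\sum_{|y-x'|\le N}\mathbb E[u_h(x)u_h(y)]\le N^{Cd}+N^CV^*(h)\sum_{H\ge2}e^{2H}c_H,\tag{5.5}$$
where
$$c_H:=\sum_{|y-x'|\le N}E^\otimes\big[(\zeta+\zeta')^2,\ \text{contact in round }H\big].$$

*Step 4: Two bounds on $c_H$.* If there is a contact in round $H$, then both walks have risen by at least $H-2$. Given the increments and lifetimes of both walks, at most $\zeta\zeta'$ starting points $y$ make their ranges meet. Hence
$$c_H\le4\,E_o\big[\zeta^3,\ \tau_{H-2}<\zeta\big]^2\le(NH)^Ce^{-2H}.\tag{5.6}$$
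For the last inequality, use the second bound of Lemma 16(a) on $\{\zeta\le2(H+N)/\lambda\}$, and the tail of $\zeta$ on the complement.

Now let $H\ge2N^K$. The event that a lifetime exceeds $H^2$ contributes at most $N^{Cd}e^{-3H}$ to $c_H$. Otherwise, one walk rises by $H-2$ and visits at most $H^2$ sites, and the other walk hits one of these sites at or after its time $\tau_{H-1}$.

From a point $w'$, a walk reaches a site $w$ alive with probability at most $e^{-\lambda|w-w'|}$. So Lemma 16(c) and (5.1) show that a given site is hit at or after time $\tau_{H-1}$ with probability at most $N^{Cd}H^{-d/10}e^{-H}$. Using the first bound of Lemma 16(a) for the other walk, and summing over $y$,
$$c_H\le N^{Cd}H^{6-d/10}e^{-2H}.\tag{5.7}$$

Choose an absolute constant $K'>K$ so large that (5.7) gives $\sum_{H\ge N^{K'}}e^{2H}c_H\le1$. Use (5.6) for smaller $H$. Then $\sum_He^{2H}c_H\le N^C$. By (5.4) and (5.5),
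$$V(h)\le N^{Cd}+N^{C-a/8}V^*(h).$$
Since $C$ does not depend on $a$, this gives (5.2) when $a$ is large. ∎

## 6. Rate functions

### 6.1 A dichotomy

We need to know that $\lambda=\Lambda_a(\theta)$ unless the walk is ballistic. We use the following known criterion, valid for $d\ge2$ under (A1) and (A2). Suppose that $P_o(\inf_t\langle\hat v,X_t\rangle<-L)$ decays faster than every power of $L$, for all $\hat v$ in an open set of unit vectors. Then the polynomial condition of Berger, Drewitz and Ramírez holds, so Sznitman's condition (T′) holds by [BDR, Theorem 1.6]. By [GR], (T′) implies (T).

**Lemma 18.** *Suppose that $\Lambda_a(\theta)\le N^{-15}$ for one $\theta$ with $N$ sufficiently large. Then (T) holds.*

*Proof.* Put $t:=N^{15}=1/\lambda$ and $\hat u:=-\theta/|\theta|_2$.

*Step 1: Drift at one scale.* By Lemma 16(a), $P_o(\tau_N\le t)\le N^{Cd}e^{-N}$. By Lemma 6, outside an event of probability $e^{-N/2}$, the height does not increase by $N$ over any subinterval of $[0,t]$.

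If, in addition, the height of $X_t$ is at least $-N$, then the height stays in $[-2N,N]$ throughout. This implies $|\langle\hat u,X_s\rangle|\le2N(N+1)\le t^{1/5}$ for all $s\le t$. By (H) and Lemma 6, the path $X_{[0,t]}$ is $\lceil t^{1/100}\rceil$-clean outside an event of probability $t^{6-a/100}$. Lemma 8(b) therefore applies.

If instead the height of $X_t$ is below $-N$, then $\langle\hat u,X_t\rangle>1$. We conclude that
$$P_o(\langle\hat u,X_t\rangle\le1)\le t^{-a/200}\le t^{-M},\qquad M:=2\cdot10^5.$$

*Step 2: Drift at all larger scales.* Suppose that $n\ge t$, $0<v\le1$ and $P_o(\langle\hat u,X_n\rangle\le vn)\le n^{-M}$. Call an $n$-step path *slow* if its increment in the direction $\hat u$ is at most $vn$.

Let $n^{100}\le L\le n^{10^4}$. Apply Lemma 12 at scale $L$, with $\mathcal W$ the pairs of slow paths with a common starting point, and $\mathcal G_s$ the slow paths from $X_s$. Outside a negligible event, at most $L^{1/10}$ of the consecutive $n$-step blocks of $X_{[0,L]}$ are slow. In that case,
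$$\langle\hat u,X_L\rangle\ge vL-2n(L^{1/10}+1)>(v-n^{-2})L.$$

Iterate this along $n=t^{100^i}$, $i\ge0$, starting from $v=1/t$. The total loss in $v$ is at most $1/(2t)$. So
$$P_o\big(\langle\hat u,X_L\rangle\le L/(2t)\big)\le Ce^{-d(\log L)^2}\quad\text{for all }L\ge t^{100}.$$
If $|\hat v-\hat u|_2<1/(2t)$, then the same bound holds for $P_o(\langle\hat v,X_L\rangle\le0)$. Reaching $\{\langle\hat v,x\rangle<-L\}$ takes at least $L$ steps. Summing over these times verifies the criterion above. ∎

### 6.2 Proofs of Theorems 3 and 4

*Proof of Theorem 4.* Since (T) fails, Lemma 18 provides a $\delta>0$ such that $\lambda=\Lambda_a(\theta)>0$, and Section 5 applies, whenever $0<|\theta|\le\delta$.

(a) By Lemmas 16(b) and 17, the random variables $e^hu_h(0)$ are bounded in $L^2(\mathbb P)$, and their means are bounded away from zero. So they do not tend to zero almost surely as $h\to\infty$ along the integers. On the other hand,
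$$e^hu_h(0)\le\sum_{t\ge h}e^{-\lambda t}E_o^\omega\big[e^{\langle\theta,X_t\rangle}\big].$$
The right side would tend to zero almost surely if $\Lambda_q(\theta)<\lambda$. Hence $\Lambda_q(\theta)=\Lambda_a(\theta)$.

(b) Put $g_h:=e^hu_h(0)$. For $h\ge1$, conditioning on the first step gives
$$g_h(\omega)=\sum_{z\in U}\pi(0,z)\,e^{\langle\theta,z\rangle-\lambda}\,g_{h-\langle\theta,z\rangle}(T_z\omega).$$
The averages $R^{-1}\int_1^{R+1}g_h\,dh$ are bounded in $L^2(\mathbb P)$. They satisfy the desired equation up to an error of norm $O(1/R)$. Any weak limit point $\varphi^\theta$ as $R\to\infty$ is thus a nonnegative solution with positive mean. By (A2), its zero set is shift invariant. So $\varphi^\theta>0$ almost surely, by ergodicity.

(c) Let $c>0$ be the minimum of $\Lambda_a=\Lambda_q$ on $\{|\theta|=\delta\}$. Take $\xi$ with $|\xi|_\infty<c/\delta$. The concave functions $\langle\theta,\xi\rangle-\Lambda_a(\theta)$ and $\langle\theta,\xi\rangle-\Lambda_q(\theta)$ vanish at $\theta=0$ and are negative on $\{|\theta|=\delta\}$. Their suprema are therefore attained in $\{|\theta|\le\delta\}$, where the two functions coincide. Hence $I_q(\xi)=I_a(\xi)$. ∎

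*Proof of Theorem 3.* If (T) holds, apply Theorem 2. Otherwise, Theorem 5 gives (H), and Theorem 4(c) applies. A walk with zero velocity falls in the second case, because (T) implies $\xi_o\ne0$. ∎

## References

[BDR] N. Berger, A. Drewitz and A. F. Ramírez. Effective polynomial ballisticity conditions for random walk in random environment. *Comm. Pure Appl. Math.* 67 (2014). arXiv:1206.6377.

[BMRS] R. Bazaes, C. Mukherjee, A. F. Ramírez and S. Saglietti. Quenched and averaged large deviation rate functions for random walks in random environments: the impact of disorder. arXiv:1906.05328.

[BSZ] E. Bolthausen, A.-S. Sznitman and O. Zeitouni. Cut points and diffusive random walks in random environment. *Ann. Inst. H. Poincaré Probab. Statist.* 39 (2003).

[CZ] F. Comets and O. Zeitouni. A law of large numbers for random walks in random mixing environments. *Ann. Probab.* 32 (2004).

[EK] D. Elboim and G. Kozma. Once-reinforced random walk in high dimensions. arXiv:2601.17972.

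[F] M. Flury. Coincidence of Lyapunov exponents for random walks in weak random potentials. *Ann. Probab.* 36 (2008).

[GR] E. Guerra and A. F. Ramírez. A proof of Sznitman's conjecture about ballistic RWRE. *Comm. Pure Appl. Math.* 73 (2020). arXiv:1809.02011.

[K] H. Kesten. On the number of self-avoiding walks. *J. Math. Phys.* 4 (1963).

[O] OpenAI. Directional transience implies ballisticity. Preprint (2026), github.com/openai/math.

[RRSW] A. F. Ramírez, L. Rolla, C. Sabot and W. Weng. Local geometry of large deviations near the origin of random walks in random environment. arXiv:2612.31284.

[S] A.-S. Sznitman. On a class of transient random walks in random environment. *Ann. Probab.* 29 (2001).

[V] S. R. S. Varadhan. Large deviations for random walks in a random environment. *Comm. Pure Appl. Math.* 56 (2003).

[Y1] A. Yilmaz. *Large deviations for random walk in a random environment.* Ph.D. thesis, New York University (2008). arXiv:0809.1227.

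[Y2] A. Yilmaz. Equality of averaged and quenched large deviations for random walks in random environments in dimensions four and higher. *Probab. Theory Related Fields* 149 (2011). arXiv:0903.0410.

[YZ] A. Yilmaz and O. Zeitouni. Differing averaged and quenched large deviations for random walks in random environments in dimensions two and three. *Comm. Math. Phys.* 300 (2010). arXiv:0910.1169.

[Z] N. Zygouras. Lyapounov norms for random walks in low disorder and dimension greater than three. *Probab. Theory Related Fields* 143 (2009).
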